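\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathbb{K}}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ddiv}{div}

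\title[Rigidity problems]{Maps to non-uniruled varieties \\ and rigidity problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification}: 14E05, 14E30, 14G05.\newline
\indent \emph{Keywords}: dominant rational maps, non-uniruled varieties, isotriviality, heights over function fields.}

\begin{document}

\begin{abstract}
We prove that a variety which is not uniruled cannot move in moduli while it is dominated by a fixed variety. First, we show that the non-uniruled rational images of a variety are birationally defined over any algebraically closed field of characteristic zero over which that variety is defined. This extends the rigidity theorems of Severi and Maehara, and it holds also for klt pairs and for $K$-correspondences. Second, we deduce a Northcott property over complex function fields: on a non-uniruled variety which is not birationally isotrivial, the points of bounded height are never Zariski dense. In dimension at least $2$ the same is true on all of its symmetric powers. The existence of minimal models and abundance are not assumed.
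\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By classical results of de Franchis and Severi, a complex curve dominates only finitely many curves of genus at least $2$, and at most countably many elliptic curves. In both cases the target cannot move. It is natural to ask which varieties of higher dimension can move in moduli while being dominated by a fixed variety. Uniruled varieties can: every smooth cubic threefold is dominated by $\PS^3$. Our first result says that there are no others. In the whole paper, $k\subseteq\KK$ are algebraically closed fields of characteristic zero.

\begin{thmA}\label{thm:A}
Let $Y$ be a variety over $k$, let $X$ be a projective variety over $\KK$ which is not uniruled, and assume that there is a dominant rational map $Y_\KK\dashrightarrow X$. Then $X$ is birational to a variety defined over $k$. If $X$ has canonical singularities and $K_X$ is nef, then $X$ itself is defined over $k$.
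\end{thmA}

Suitable choices of $k$ and $\KK$ give the following statements. Here $\Var$ denotes the birational variation of Viehweg \cite{Vie83}.

\begin{corA}\label{cor:B}
Over the complex numbers:
\begin{enumerate}
\item[(i)] the non-uniruled varieties dominated by a given variety form countably many birational classes;
\item[(ii)] a non-uniruled variety dominated by a variety defined over $\overline\Q$ is birational to a variety defined over $\overline\Q$;
\item[(iii)] if $\mathcal Y\dashrightarrow\mathcal X$ is a dominant rational map of algebraic fibre spaces over $B$, and if the geometric generic fibre of $\mathcal X\to B$ is not uniruled, then $\Var(\mathcal X/B)\leq\Var(\mathcal Y/B)$.
\end{enumerate}
\end{corA}

For targets of general type, rigidity is due to Maehara \cite{Mae83}. It is one of the two ingredients in the solution of the Iitaka-Severi conjecture, see \cite{HM06,GP09}. When $X$ has a good minimal model, the first assertion of Theorem \ref{thm:A} can be deduced from a theorem of Kawamata \cite{Kaw85}, see Remark \ref{rem:kawamata}. Thus that assertion would also follow from the full Minimal Model Program together with abundance, and the point is that it holds without them. Nor do we use the recently announced work on the Iitaka-Viehweg conjecture \cite{OAI26}.

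Our method applies equally to pairs, and to correspondences in place of maps. The following is the main technical result, see Theorem \ref{thm:main}.

\begin{thmA}\label{thm:C}
Let $(Y,\Gamma)$ be a projective klt pair over $k$, and let $(X,\Delta)$ be a projective klt pair over $\KK$ such that $K_X+\Delta$ is pseudoeffective. Let $Z$ be a normal variety over $\KK$ with a finite surjective morphism $\pi\colon Z\to Y_\KK$ and a dominant generically finite map $f\colon Z\dashrightarrow X$ such that
$$f^*(K_X+\Delta)\leq\pi^*(K_Y+\Gamma).$$
Then there is a birational contraction $\varphi\colon X\dashrightarrow X'$ such that $(X',\varphi_*\Delta)$ is defined over $k$. If $K_X+\Delta$ is nef, then one can take $X'=X$.
\end{thmA}

The inequality is explained in Section \ref{sec:prelim}. Without boundaries it is the condition on ramification divisors which defines Voisin's $K$-correspondences \cite{Voi04}. Note that $Z$ need not be defined over $k$. The result fails for log canonical pairs, see Example \ref{ex:lc}.

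\medskip

We next turn to rational points over the function field of a complex curve. Northcott's theorem fails over such a field, since a constant variety has a dense set of points of height zero; see \cite{Gas16} for a discussion. One expects isotriviality to be the only reason for such a dense set. For abelian varieties this follows from the theorem of Lang and N\'eron \cite{LN59}. For varieties of general type it follows from \cite{Mae83}, and it links the geometric Bombieri-Lang conjecture to bounds for heights, see \cite{Xie26}. In Section \ref{sec:heights} we prove it for all non-uniruled varieties.

\begin{thmA}\label{thm:D}
Let $X$ be a smooth projective geometrically integral variety over the function field $L$ of a complex curve. Assume that $X_{\overline L}$ is not uniruled and is not birational to a variety defined over $\C$. Then no set of $L$-points of bounded height is Zariski dense in $X$. If $\dim X\geq2$, then the same holds for every symmetric power of $X$.
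\end{thmA}

The proofs rest on one construction. A $k$-derivation of $\KK$ acts on $Y_\KK$, so it gives a multivalued vector field on a family with fibre $X$, and we take its trace. Hwang, Kebekus and Peternell \cite{HKP06} split vector fields along a finite cover in this way in order to study deformations of morphisms with a fixed target, and the passage from derivations to fields of definition is due to Buium \cite{Bui86}. The new difficulty with rational maps is that the trace may have poles along divisors which arise from the indeterminacy locus. We bound the order of these poles by log discrepancies in Section \ref{sec:traces}. In Section \ref{sec:rigidity} we deduce that poles occur only along the negative part of the canonical divisor, and this part can be contracted.

The last section contains some open problems.

\section{Preliminaries}\label{sec:prelim}

\begin{nt}
Varieties are integral, and the boundary of a pair is an effective $\Q$-divisor. For singularities of pairs we follow \cite{KM98}. A variety over $\KK$, possibly with a finite collection of subvarieties, is \emph{defined over $k$} if it is isomorphic to the base change of such an object over $k$. A \emph{birational contraction} is a birational map between normal projective varieties whose inverse contracts no divisor. The results quoted from complex geometry hold over $\KK$ by the Lefschetz principle.
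\end{nt}

We need log discrepancies of valuations on finite extensions of a function field. All divisorial valuations have value group $\Z$.

\begin{dfn}\label{def:discrepancy}
Let $X$ be a normal projective variety over $\KK$, let $\Delta$ be a $\Q$-divisor such that $m(K_X+\Delta)$ is Cartier for some $m>0$, and let $g\colon W\to X$ be a generically finite surjective morphism from a smooth projective variety. A local generator $\omega$ of $\OO_X(m(K_X+\Delta))$ is a rational pluricanonical form, and the local divisors $\frac1m\ddiv(g^*\omega)$ glue to a $\Q$-divisor
$$R_{W/(X,\Delta)}\sim_\Q K_W-g^*(K_X+\Delta).$$
If $w$ is the valuation of $\KK(W)$ given by a prime divisor $E\subseteq W$, set
$$a(w,X,\Delta):=1+\mult_E R_{W/(X,\Delta)}.$$
This number does not depend on the birational model $W$. We omit $\Delta$ from the notation if it is zero.
\end{dfn}

For a pair $(Y,\Gamma)$ over $k$ we write $a(w,Y,\Gamma)$ in place of $a(w,Y_\KK,\Gamma_\KK)$. The inequality in Theorem \ref{thm:C} means that
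$$a(w,Y,\Gamma)\leq a(w,X,\Delta)$$
for every valuation $w$ given by a prime divisor on $Z$.

\begin{rem}\label{rem:hurwitz}
Let $\KK(X)\subseteq F\subseteq F'$ be finite extensions, and let $w'$ be a divisorial valuation of $F'$ which lies over the valuation $w$ of $F$ with ramification index $e$. The Hurwitz formula gives $a(w',X,\Delta)=e\cdot a(w,X,\Delta)$. In particular:
\begin{enumerate}
\item[(a)] if $w$ lies over a prime divisor $P\subseteq X$ with ramification index $e_w$, then $a(w,X,\Delta)=e_w(1-\mult_P\Delta)$;
\item[(b)] if $X$ has canonical singularities, then $a(w,X)\geq1$ for all $w$.
\end{enumerate}
\end{rem}

We recall Nakayama's multiplicities \cite[Chapter III]{Nak04}.

\begin{dfn}
Let $X$ be a normal projective variety, let $P\subseteq X$ be a prime divisor and let $A$ be an ample divisor. For a big $\Q$-Cartier divisor $M$ set
$$\sigma_P(M):=\inf\{\mult_P G\mid 0\leq G\sim_\Q M\}.$$
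For a pseudoeffective $\Q$-Cartier divisor $M$ set
$$\sigma_P(M):=\lim_{\varepsilon\downarrow0}\sigma_P(M+\varepsilon A)=\sup_{\varepsilon>0}\sigma_P(M+\varepsilon A),$$
where $\varepsilon$ is rational.
\end{dfn}

There are only finitely many $P$ with $\sigma_P(M)>0$. This follows from \cite[Lemma III.1.7 and Corollary III.1.11]{Nak04}, applied on a resolution of $X$. The next lemma is all that we need from the Minimal Model Program.

\begin{lem}\label{lem:model}
Let $(X,\Delta)$ be a projective klt pair such that $M:=K_X+\Delta$ is pseudoeffective, and let $A$ be an ample divisor. Then for all sufficiently small rational $\varepsilon>0$ the natural map
$$\varphi\colon X\dashrightarrow X_\varepsilon:=\Proj\bigoplus_{m\geq0}H^0\big(X,\lfloor m(M+\varepsilon A)\rfloor\big)$$
is a birational contraction, and $\sigma_P(M)=0$ for every prime divisor $P\subseteq X$ which is not contracted by $\varphi$. If $M$ is nef, then $\varphi$ is an isomorphism.
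\end{lem}

\begin{proof}
Take $\varepsilon$ so small that $\sigma_P(M+\varepsilon A)>0$ for each of the finitely many $P$ with $\sigma_P(M)>0$. By Bertini's theorem, the big divisor $M+\varepsilon A$ is $\Q$-linearly equivalent to the log canonical divisor of a klt pair. By \cite[Theorem 1.2]{BCHM} this pair has a log canonical model. Thus $\varphi$ is a birational contraction, and on a resolution of indeterminacies $(p,q)\colon V\to X\times X_\varepsilon$ we have
$$p^*(M+\varepsilon A)\sim_\Q q^*H+G,$$
where $H$ is ample and $G$ is effective and $q$-exceptional. If $P$ is not contracted by $\varphi$, then its strict transform is not a component of $G$. Hence $\sigma_P(M+\varepsilon A)=0$, and so $\sigma_P(M)=0$. If $M$ is nef, then $M+\varepsilon A$ is ample.
\end{proof}

The following is a version of a theorem of Buium \cite{Bui86}. We include the proof, since we have to keep track of subvarieties.

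\begin{lem}\label{lem:buium}
Let $X$ be a projective variety over $\KK$ with closed subvarieties $P_1,\dots,P_l$. Assume that every $k$-derivation of $\KK$ extends to a derivation of $\OO_X$ which preserves the ideals of all $P_j$. Then $(X,P_1,\dots,P_l)$ is defined over $k$.
\end{lem}

\begin{proof}
There is a finitely generated $k$-algebra $R\subseteq\KK$ such that $X$ and the $P_j$ come from a projective $R$-scheme $\mathcal X$ and from closed subschemes of $\mathcal X$. Let $s_1,\dots,s_r\in R$ be a transcendence basis of the fraction field of $R$ over $k$. Complete it to a transcendence basis of $\KK$, let $\partial_i$ be the corresponding derivation $\partial/\partial s_i$ of $\KK$, and let $D_i$ be an extension of $\partial_i$ to $\OO_X$ as in the statement.

Set $S:=\KK[[t_1,\dots,t_r]]$ and $S_m:=S/(t_1,\dots,t_r)^m$. The operator
$$\Phi:=\exp(t_1D_1)\circ\dots\circ\exp(t_rD_r)$$
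defines compatible ring homomorphisms $\OO_X\to\OO_X\otimes_\KK S_m$. On constants it gives a $k$-homomorphism $\tau\colon\KK\to S$ with $\tau(s_i)=s_i+t_i$. We obtain homomorphisms of sheaves of flat $S_m$-algebras
$$\OO_X\otimes_{\KK,\tau}S_m\to\OO_X\otimes_\KK S_m,\qquad h\otimes c\mapsto\Phi(h)c.$$
They are the identity for $m=1$, hence they are isomorphisms for all $m$. They induce such isomorphisms on each $P_j$ as well. By Grothendieck's existence theorem \cite[Th\'eor\`eme 5.4.1]{EGA}, they come from an isomorphism of $S$-schemes
\begin{equation}\label{eq:taylor}
\mathcal X\otimes_{R,\tau}S\simeq X\otimes_\KK S
\end{equation}
which respects the given subschemes.

The ring $R_\KK:=R\otimes_k\KK$ is a domain of dimension $r$. The image of the homomorphism $\tau\otimes\mathrm{id}\colon R_\KK\to S$ contains $t_1,\dots,t_r$, hence this homomorphism is injective. The isomorphism \eqref{eq:taylor} is already defined over a finitely generated $R_\KK$-subalgebra of $S$. By Chevalley's theorem, the fibres of $\mathcal X\otimes_k\KK$ over all closed points of a dense open subset of $\Spec R_\KK$ are therefore isomorphic to $X$, compatibly with the subschemes. This open subset contains a $k$-point of $\Spec R$, and the lemma follows.
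\end{proof}

\begin{lem}\label{lem:slice}
Let $X$ be a variety over $\KK$ which is dominated by a variety defined over $k$. Then there exist a smooth projective variety $Y$ over $k$ and a dominant generically finite map $Y_\KK\dashrightarrow X$.
\end{lem}

\begin{proof}
We may assume that $\dim X>0$. Start with a smooth projective variety $Y\subseteq\PS^N_k$ and a dominant map $f\colon Y_\KK\dashrightarrow X$. If $\dim Y>\dim X$, then a general hyperplane section of $Y_\KK$ is smooth and irreducible, and it meets some fibre of $f$ transversally at a point at which $f$ is smooth. Hence it dominates $X$. Hyperplanes defined over $k$ are Zariski dense among all hyperplanes, so we conclude by induction on $\dim Y$.
\end{proof}

\section{Traces of derivations}\label{sec:traces}

In this section we fix a projective klt pair $(Y,\Gamma)$ of dimension $n$ over $k$ and a finite extension $F$ of the function field $\KK(Y)$ of $Y_\KK$. Every $k$-derivation $\partial$ of $\KK$ extends uniquely to a derivation $\partial_F$ of $F$ which vanishes on $k(Y)$. We first bound its poles.

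\begin{lem}\label{lem:poles}
Let $w$ be a divisorial valuation of $F$ over $\KK$ with valuation ring $\OO$, and set $a:=a(w,Y,\Gamma)$. Then:
\begin{enumerate}
\item[(i)] $w(\partial_Fh)\geq w(h)-a$ for all $h\in F^*$;
\item[(ii)] $w(\partial_Fh)>-a$ for all $h\in\OO$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1.}
Let $\nu\colon\widetilde Y\to Y$ be a log resolution over $k$, write $K_{\widetilde Y}+\widetilde\Gamma=\nu^*(K_Y+\Gamma)$, and let $T$ be the reduced sum of the components of $\widetilde\Gamma$ with positive coefficient. Since $(Y,\Gamma)$ is klt, the divisor $T-\widetilde\Gamma$ is effective and its support contains $T$. The integer $b:=a(w,\widetilde Y,T)$ satisfies
$$a=b+w(T-\widetilde\Gamma).$$
Let $y\in\widetilde Y$ be the image of the centre of $w$ on $\widetilde Y_\KK$. Choose \'etale coordinates $y_1,\dots,y_n\in k(Y)$ near $y$ such that the components of $T$ through $y$ are given by $y_1,\dots,y_r$. Then
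\begin{equation}\label{eq:ab}
b\leq a,\qquad\text{and}\qquad b<a\quad\text{if }r>0.
\end{equation}
Set $\theta_i:=dy_i/y_i$ for $i\leq r$ and $\theta_i:=dy_i$ for $i>r$. These forms are a basis of $\Omega^1_{F/\KK}$. Let $\xi_1,\dots,\xi_n$ be the dual basis of $\KK$-derivations of $F$.

\medskip

\emph{Step 2.}
Choose $z_1,\dots,z_n\in\OO$ such that $z_1$ is a uniformiser and $\OO$ is a localisation of an \'etale $\KK[z_1,\dots,z_n]$-algebra. Let $\Lambda$ be the free $\OO$-module with basis $dz_1/z_1,dz_2,\dots,dz_n$. It contains $\Omega^1_{\OO/\KK}$ and all $dh/h$ with $h\in F^*$, hence it contains all $\theta_i$. By the definition of $b$, the form $\theta:=\theta_1\wedge\dots\wedge\theta_n$ generates $z_1^b\det\Lambda$. In particular $b\geq0$, and $b\geq1$ if $r=0$. Now the identity
$$\xi_i(h)\,\theta=\theta_1\wedge\dots\wedge\theta_{i-1}\wedge dh\wedge\theta_{i+1}\wedge\dots\wedge\theta_n$$
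shows that
\begin{equation}\label{eq:xi1}
w(\xi_ih)\geq w(h)-b\quad\text{for all }h\in F^*.
\end{equation}
If $r=0$ and $h\in\OO$, then the right hand side of the identity lies in $\Omega^n_{\OO/\KK}=z_1\det\Lambda$. Hence
\begin{equation}\label{eq:xi2}
w(\xi_ih)\geq1-b\quad\text{if $r=0$ and }h\in\OO.
\end{equation}

\medskip

\emph{Step 3.}
Let $\partial'$ be the derivation of $F$ which extends $\partial$ and vanishes on $z_1,\dots,z_n$. It preserves $\OO$ by \'etaleness. Since $\partial'z_1=0$, we have $\partial'h/h\in\OO$ for all $h\in F^*$. So \eqref{eq:xi1} and \eqref{eq:xi2} hold also with $\partial'$ in place of $\xi_i$.

Set $c_i:=\partial'y_i/y_i$ for $i\leq r$ and $c_i:=\partial'y_i$ for $i>r$. Then $c_i\in\OO$, and
$$\partial_F=\partial'-\sum c_i\xi_i,$$
because both sides extend $\partial$ and vanish on $y_1,\dots,y_n$. Therefore \eqref{eq:xi1} and \eqref{eq:xi2} hold with $\partial_F$ in place of $\xi_i$. Together with \eqref{eq:ab}, the first estimate gives (i), and it gives (ii) when $r>0$. The second estimate gives (ii) when $r=0$.
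\end{proof}

The next criterion involves no positivity assumption on $X$.

\begin{pro}\label{pro:criterion}
Let $X$ be a normal projective variety over $\KK$ such that $F$ is also a finite extension of $\KK(X)$. Assume that for every prime divisor $P\subseteq X$ and for every valuation $w$ of $F$ lying over $P$ with ramification index $e_w$ we have
\begin{equation}\label{eq:criterion}
a(w,Y,\Gamma)\leq e_w.
\end{equation}
Let $P_1,\dots,P_l$ be prime divisors such that this inequality is strict for all $w$ lying over them. Then $(X,P_1,\dots,P_l)$ is defined over $k$.
\end{pro}

\begin{proof}
Let $\Tr\colon F\to\KK(X)$ be the trace and let $\delta$ be the degree of this extension. For a $k$-derivation $\partial$ of $\KK$ define
$$D\colon\KK(X)\to\KK(X),\qquad Dh:=\frac1\delta\Tr(\partial_Fh).$$
Since the trace is $\KK(X)$-linear, $D$ is a derivation, and it extends $\partial$. By Lemma \ref{lem:buium} it suffices to show that $D$ preserves $\OO_X$ and the ideals of the $P_j$.

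Let $P\subseteq X$ be a prime divisor, and let $z$ be a uniformiser of its local ring $\OO_P$. For $u\in F$ we have
\begin{equation}\label{eq:trace}
w(u)>-e_w\ \text{ for all $w$ over }P\quad\Longrightarrow\quad\Tr u\in\OO_P.
\end{equation}
Indeed, $zu$ then lies in all maximal ideals of the integral closure of $\OO_P$ in $F$, hence $z\Tr u=\Tr(zu)\in z\OO_P$.

If $h\in\OO_P$, then $w(\partial_Fh)>-e_w$ for all $w$ over $P$, by Lemma \ref{lem:poles}(ii) and \eqref{eq:criterion}. Thus $Dh\in\OO_P$ by \eqref{eq:trace}. As $X$ is normal and $P$ is arbitrary, $D$ preserves $\OO_X$.

Now let $P=P_j$. By Lemma \ref{lem:poles}(i) we have $w(\partial_Fz/z)>-e_w$ for all $w$ over $P$, so \eqref{eq:trace} gives $Dz\in z\OO_P$. Hence $D$ preserves $z\OO_P$, and therefore also the ideal of $P$ in $\OO_X$.
\end{proof}

For morphisms there are no poles to estimate. We record this case, which is presumably known to experts, for use in Section \ref{sec:heights}.

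\begin{cor}\label{cor:morphism}
Let $Y$ be a smooth projective variety over $k$ and let $Y_\KK\to X$ be a generically finite surjective morphism to a normal projective variety. Then $X$ is defined over $k$.
\end{cor}

\begin{proof}
The morphism is finite over the generic point of each prime divisor $P\subseteq X$. Hence every valuation $w$ of $\KK(Y)$ over $P$ is given by a divisor on $Y_\KK$, and $a(w,Y)=1\leq e_w$. Apply Proposition \ref{pro:criterion}.
\end{proof}

\section{Rigidity of the target}\label{sec:rigidity}

If $X$ is only dominated by a rational map, then a valuation over a divisor of $X$ may be exceptional over $Y$, with a large log discrepancy. Pseudoeffectivity rules this out for all divisors outside the negative part of $K_X+\Delta$. This leads to the following precise form of Theorem \ref{thm:C}.

\begin{thm}\label{thm:main}
Let $(Y,\Gamma)$ be a projective klt pair over $k$, and let $(X,\Delta)$ be a projective klt pair over $\KK$ such that $K_X+\Delta$ is pseudoeffective. Let $\pi\colon Z\to Y_\KK$ be a finite surjective morphism from a normal variety, and let $f\colon Z\dashrightarrow X$ be a dominant generically finite map. Assume that
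\begin{equation}\label{eq:hypothesis}
a(w,Y,\Gamma)\leq a(w,X,\Delta)
\end{equation}
for every valuation $w$ given by a prime divisor on $Z$. If $\varphi\colon X\dashrightarrow X_\varepsilon$ is as in Lemma \ref{lem:model}, then $(X_\varepsilon,\varphi_*\Delta)$ is defined over $k$.
\end{thm}

\begin{proof}
Set $F:=\KK(Z)$. We claim that \eqref{eq:hypothesis} holds also for every valuation $w$ of $F$ which lies over a prime divisor $P\subseteq X$ with $\sigma_P(K_X+\Delta)=0$.

Let us first see that the claim suffices. By Lemma \ref{lem:model}, every prime divisor on $X_\varepsilon$ is the strict transform of such a divisor $P$. For $w$ over $P$, the claim and Remark \ref{rem:hurwitz}(a) give
$$a(w,Y,\Gamma)\leq e_w(1-\mult_P\Delta)\leq e_w,$$
and the second inequality is strict if $P$ is a component of $\Delta$. So Proposition \ref{pro:criterion} applies to $X_\varepsilon$ and to the components of $\varphi_*\Delta$.

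\medskip

We now prove the claim. Choose a resolution $\rho\colon W\to Z$ such that $g:=f\circ\rho$ is a morphism and such that $w$ is given by a prime divisor $E\subseteq W$. Set
$$N:=R_{W/(X,\Delta)}-R_{W/(Y,\Gamma)}\sim_\Q\rho^*\pi^*(K_Y+\Gamma)-g^*(K_X+\Delta).$$
The assumption says that $\rho_*N\geq0$, and we have to show that $\mult_EN\geq0$.

Let $A$ be an ample divisor on $X$. Since $\rho$ is birational, there exist an ample Cartier divisor $H$ on $Z$ and an effective divisor $C$ on $W$ such that
$$g^*A+C\sim\rho^*H.$$
Let $\eta>0$ be rational. Since $\sigma_P(K_X+\Delta)=0$, there is an effective $\Q$-divisor $G\sim_\Q K_X+\Delta+\eta A$ with $\mult_PG\leq\eta$. Then
$$N_\eta:=N+g^*G+\eta C\sim_\Q\rho^*\big(\pi^*(K_Y+\Gamma)+\eta H\big).$$
Hence $\rho_*N_\eta$ is $\Q$-Cartier and $N_\eta=\rho^*\rho_*N_\eta$. The divisor $\rho_*N_\eta$ is effective, and therefore so is $N_\eta$. Taking the coefficient of $E$, we obtain
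$$\mult_EN\geq-\eta\,(e_w+\mult_EC).$$
The divisor $C$ does not depend on $\eta$, and the claim follows as $\eta$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:slice} we may assume that $Y$ is smooth and projective and that the map is generically finite. For the first assertion we may replace $X$ by a resolution. Then $K_X$ is pseudoeffective by \cite[Corollary 0.3]{BDPP}, since $X$ is not uniruled. Thus for both assertions $X$ has canonical singularities and $K_X$ is pseudoeffective.

If $w$ is given by a prime divisor on $Y_\KK$, then $a(w,Y)=1\leq a(w,X)$ by Remark \ref{rem:hurwitz}(b). Theorem \ref{thm:main}, with $Z=Y_\KK$ and with zero boundaries, shows that $X_\varepsilon$ is defined over $k$. This variety is birational to $X$, and it is isomorphic to $X$ if $K_X$ is nef.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
A complex variety is defined over a countable algebraically closed field $k$, and there are only countably many varieties over $k$. Hence (i) follows from Theorem \ref{thm:A} with $\KK=\C$. For (ii) take $k=\overline\Q$.

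For (iii), let $\KK$ be the algebraic closure of $\C(B)$. By definition, $\Var(\mathcal Y/B)$ is the least transcendence degree over $\C$ of an algebraically closed field $\C\subseteq k\subseteq\KK$ such that the geometric generic fibre of $\mathcal Y\to B$ is birational to a variety defined over $k$. By Theorem \ref{thm:A}, any such field has the same property for $\mathcal X\to B$.
\end{proof}

\begin{rem}\label{rem:kawamata}
We indicate how good minimal models enter the traditional approach. Let $p\colon\mathcal X\to B$ be a fibre space from a projective manifold to a curve, and let $Y\times B\dashrightarrow\mathcal X$ be a dominant generically finite map over $B$, with $Y$ smooth and projective. Then $p_*\omega^m_{\mathcal X/B}$ is a subsheaf of a trivial bundle, hence its degree is not positive. If the geometric generic fibre has a good minimal model, then $\Var(\mathcal X/B)=0$ by \cite[Theorem 1.1]{Kaw85}.
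\end{rem}

The following examples show the limits of these results.

\begin{exa}\label{ex:basic}
(1) Smooth cubic threefolds are unirational, and they form uncountably many birational classes by \cite{CG72}. So uniruled targets have to be excluded.

(2) An elliptic curve dominates all elliptic curves isogenous to it. So countability cannot be improved to finiteness in Corollary \ref{cor:B}(i).

(3) In characteristic $p>0$, the quotients of the square of a supersingular elliptic curve by its subgroups $\alpha_p$ form a non-isotrivial family \cite{MB81}. So Theorem \ref{thm:A} fails there.
\end{exa}

\begin{exa}\label{ex:lc}
Let $Y=\PS^2_k$ and let $\Gamma$ be the coordinate triangle. On one of its sides choose four $\KK$-points, different from the vertices, whose cross-ratio does not lie in $k$. Let $X$ be the blowup of these points and let $\Delta$ be the strict transform of $\Gamma$. Both pairs are log canonical, $K_X+\Delta\sim0$, and equality holds in \eqref{eq:hypothesis} for all $w$. The only negative curves on $X$ are the four exceptional curves and the strict transform of the line. Hence $X$ determines the cross-ratio up to finitely many choices, and $X$ is not defined over $k$. So Theorem \ref{thm:main} does not extend to log canonical pairs.
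\end{exa}

\section{Points of bounded height}\label{sec:heights}

In this section $L$ is the function field of a smooth complex projective curve $B$, and we take $k=\C$ and $\KK=\overline L$. Let $X$ be a geometrically integral projective variety over $L$. Choose a projective model $\mathcal X\to B$ and an ample divisor $H$ on $\mathcal X$. The \emph{height} of a point of $X(L)$ is the $H$-degree of the corresponding section. Whether a set of points has bounded height does not depend on these choices.

\begin{lem}\label{lem:sections}
If $X(L)$ has a Zariski dense subset of bounded height, then $X_\KK$ is dominated by a variety defined over $\C$.
\end{lem}

\begin{proof}
The sections of bounded degree are parametrised by a scheme $T$ of finite type over $\C$. The evaluation morphism $T_L\to X$ has dense image, so its restriction to some irreducible component of $T$ is dominant.
\end{proof}

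The next result applies in particular to each irreducible component of the Zariski closure of a set of points of bounded height, on any projective variety over $L$.

\begin{thm}\label{thm:northcott}
Let $X$ be a geometrically integral projective variety over $L$ such that $X(L)$ has a Zariski dense subset of bounded height. Then:
\begin{enumerate}
\item[(i)] the base of the MRC fibration of a resolution of $X_\KK$ is birational to a variety defined over $\C$;
\item[(ii)] if $X_\KK$ has canonical singularities and nef canonical divisor, then it is defined over $\C$;
\item[(iii)] if $X_\KK$ contains no rational curve, then its normalisation is defined over $\C$.
\end{enumerate}
\end{thm}

\begin{proof}
The base of the MRC fibration is not uniruled by \cite{GHS03}. Hence (i) and (ii) follow from Lemma \ref{lem:sections} and Theorem \ref{thm:A}.

In the situation of (iii), the normalisation $X^\nu$ of $X_\KK$ contains no rational curve. By (i) there exist a smooth complex projective variety $V$ and a birational map $V_\KK\dashrightarrow X^\nu$. This map is a morphism by \cite[Corollary 1.5]{KM98}, and we conclude by Corollary \ref{cor:morphism}.
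\end{proof}

Points of higher degree on $X$ give rational points on the symmetric powers $X^{(d)}$. To treat them we use Theorem \ref{thm:main} for a correspondence which is not a map.

\begin{thm}\label{thm:symmetric}
Let $X$ be a smooth projective geometrically integral variety over $L$ of dimension at least $2$ such that $X_\KK$ is not uniruled. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $X_\KK$ is birational to a variety defined over $\C$;
\item[(ii)] over some finite extension of $L$, the variety $X$ has a Zariski dense set of rational points of bounded height;
\item[(iii)] over some finite extension of $L$, some symmetric power $X^{(d)}$ with $d\geq1$ has a Zariski dense set of rational points of bounded height.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Then there exist a complex projective variety $V$, a finite extension $L'$ of $L$ and a birational map $V_{L'}\dashrightarrow X_{L'}$. The points of $V(\C)$ at which this map is defined are Zariski dense in $V_{L'}$, and their images have bounded height. This gives (ii), and (ii) is a special case of (iii).

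Assume (iii). To simplify the notation, we write $X$ for $X_\KK$. By Lemmas \ref{lem:sections} and \ref{lem:slice} there exist a smooth complex projective variety $Y$ and a dominant generically finite map $Y_\KK\dashrightarrow X^{(d)}$. Since $\dim X\geq2$, the quotient map $X^d\to X^{(d)}$ is \'etale in codimension $1$. A non-trivial permutation with $c$ cycles has age $\frac12(d-c)\dim X\geq1$ at each of its fixed points. Hence $X^{(d)}$ has canonical singularities by the Reid-Tai criterion \cite[Theorem 3.21]{Kol13}.

Let $F$ be a compositum of $\KK(Y)$ and $\KK(X^d)$ over $\KK(X^{(d)})$, and let $Z$ be the normalisation of $Y_\KK$ in $F$. Let $w$ be given by a prime divisor on $Z$. It lies over the valuation $v$ of a prime divisor on $Y_\KK$, with some ramification index $e$. By Remark \ref{rem:hurwitz},
$$a(w,X^d)=a\big(w,X^{(d)}\big)=e\cdot a\big(v,X^{(d)}\big)\geq e=a(w,Y).$$
The canonical divisor of $X^d$ is pseudoeffective by \cite[Corollary 0.3]{BDPP}, so Theorem \ref{thm:main} shows that $X^d$ is birational to a variety defined over $\C$. As $X^d$ dominates $X$, Theorem \ref{thm:A} gives (i).
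\end{proof}

Theorem \ref{thm:D} follows from Theorem \ref{thm:northcott}(i) and Theorem \ref{thm:symmetric}.

\section{Open problems}

The isogenies in Example \ref{ex:basic}(2) have unbounded degree. Our method gives countability only, and it does not answer the following question.

\begin{prb}
Let $Y$ be a complex variety and let $\delta$ be a positive integer. Are there only finitely many birational classes of non-uniruled varieties which are images of $Y$ under generically finite rational maps of degree at most $\delta$?
\end{prb}

In Example \ref{ex:lc} the pair $(X,\Delta)$ is still crepant birational to a pair defined over $k$.

\begin{prb}
Let $(Y,\Gamma)$ and $(X,\Delta)$ be as in Theorem \ref{thm:main}, but only log canonical, and assume that $K_X+\Delta$ is nef. Is $(X,\Delta)$ crepant birational to a pair defined over $k$?
\end{prb}

For rationally connected varieties Theorem \ref{thm:northcott} says nothing. A negative answer to the next question would produce a rationally connected variety which is not unirational.

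\begin{prb}
Is every rationally connected complex variety dominated by a variety defined over $\overline\Q$?
\end{prb}

\end{document}
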